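# Incompressible Euler flows as the holonomy of small oscillations on the Wasserstein space over the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the harmonic oscillator of the Wasserstein space over the flat torus of dimension $m\ge2$, centred at the uniform measure. Its solutions are irrotational flows. We show that oscillations of amplitude $\varepsilon$ precess on the time scale $\varepsilon^{-2}$ under a Hamiltonian given by the sectional curvature, while their horizontal lifts drift along the group of volume preserving diffeomorphisms. We then prove that every smooth solution of the incompressible Euler equations is a uniform limit of such drifts. There is no restriction on its size, its vorticity, its helicity or the length of the time interval.

## 1. Introduction

The diffeomorphism group $\mathscr D$, with its $L^2$ metric, carries two classical geometries. Arnold [Ar] observed that the geodesics of the subgroup $G$ of volume preserving diffeomorphisms are the motions of an ideal fluid, and Ebin and Marsden [EM] built an existence theory on this observation. Otto [Ot] identified $\mathscr D/G$ with the space $\mathscr P_\infty$ of smooth positive densities under the Wasserstein metric. Ideal fluids are thus the fibre, and optimal transport the base, of one Riemannian submersion.

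The connection of this submersion underlies the work of Lott [Lo], Ambrosio and Gigli [AmG] and Gigli [Gi] on curvature and parallel transport. Following Ding, Fang and Li [DFL], Martin [Ma] uses the horizontal lift and the normal tensor to construct stochastic parallel transport on $\mathscr P_\infty$. He also splits equivariant diffusions into a horizontal and a vertical factor, the latter being driven by separate vector fields.

A horizontal path can nevertheless travel along the fibres, through holonomy. Abdelgalil and Georgiou [AG] proved that gradient flows generate a dense subgroup of the identity component of $\mathscr D$, so that freely chosen loops produce almost any holonomy. We ask what motion the connection produces when the path in $\mathscr P_\infty$ obeys an equation of motion of its own.

We consider the simplest such equation with recurrent behaviour, the harmonic oscillator

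$$\bar\nabla_{\dot\mu}\dot\mu=-\bar\nabla\,\tfrac12W_2^2(\mu,\mathrm{vol}).\tag{1.1}$$

It is the irrotational case of the Euler–Monge–Ampère system. Brenier and Loeper [BL] and Loeper [Loe] proved that this system converges to the Euler equations when the restoring force becomes large. In their results the vorticity of the limit comes from the initial data. The solutions of (1.1) have no vorticity at all.

Section 2 describes the mechanism in finite dimension, and Section 3 sets up the geometry. In Section 4 we find the slow dynamics of (1.1).

**Theorem 1.1** (Informal version of Theorem 4.3). *On the time scale $\varepsilon^{-2}$, oscillations of amplitude $\varepsilon$ obey a closed equation whose Hamiltonian is the sectional curvature of $\mathscr P_\infty$. Their horizontal lifts drift along $G$ with a velocity given by the normal tensor.*

Section 5 constructs highly oscillating solutions of this equation. Section 6 contains the main result.

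**Theorem 1.2** (Informal version of Theorem 6.4). *Let $(g_t)_{0\le t\le T}$ be the flow of any smooth solution of the Euler equations on $\mathbb T^m$. There are smooth solutions of (1.1), of arbitrarily small amplitude $\varepsilon$, whose horizontal lifts at time $t/\varepsilon^2$ are arbitrarily close to $g_t$, uniformly on $[0,T]$.*

The Wasserstein space therefore contains the whole smooth dynamics of ideal fluids, in the form of a Foucault precession. No control is applied: only the initial datum is chosen. To our knowledge this is new, even in dimension two and for short times. The proof uses the following fact about the Euler equations alone.

**Theorem 1.3** (Informal version of Theorem 6.3). *Solutions with a single global pair of Clebsch potentials are dense among smooth Euler solutions on $[0,T]$, in $C^\gamma$ for every $\gamma<1/2$.*

Several ingredients have a history.

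- The drift is a Stokes drift. Its link with wave momentum is part of the theory of Andrews and McIntyre [AM], and Kuznetsov [Ku] formally derived a related averaged equation for Langmuir waves.
- The Hamiltonian role of Clebsch potentials is explained by Marsden and Weinstein [MW]. Their static approximation properties are studied in [CKPS], and we merge them by a corrugation in the manner of Nash [Na].
- The oscillations of Proposition 6.2 are the strong oscillations studied by Cheverry [Ch]. As in Grenier [Gr], we transport the phase with the corrected velocity.
- We obtain spatial analyticity by treating translations as a parameter, as in [EM] and [An].

The main difficulty is that our stability estimate for a wave of frequency $k$ loses a factor $e^{C\sqrt k\,T}$, which no expansion of finite order can absorb. We build approximate solutions with a still smaller error on the whole interval $[0,T]$. The results are deterministic, concern the flat torus, and come without a rate.

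**Notations.** Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^m$ with $m\ge 2$, and let $\mathrm{vol}$ be its normalized volume. We write $\|\cdot\|_s$ for the $H^s$ norm, $\langle\cdot,\cdot\rangle$ for the real $L^2$ product, $|\cdot|_\infty$ for the supremum norm and $\mathrm dX$ for a Jacobian matrix. The dot product is bilinear on complex vectors, and repeated indices are summed.

A *gradient* is the gradient of a periodic function. We set $\Pi=\nabla\Delta^{-1}\mathrm{div}$ and $P=I-\Pi$. A *phase* is a real analytic map $S:\mathbb T\to\mathbb R/2\pi\mathbb Z$ such that $\nabla S$ never vanishes. An *Euler solution* is a smooth divergence free field with $\partial_tu+P(u\cdot\nabla u)=0$.

We use Moser's product and commutator estimates and the classical theory of the Euler equations in $H^s$, $s>m/2+1$: local existence, continuous dependence, and continuation of smooth solutions while the $H^s$ norm is bounded [EM, Ta].

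## 2. Finite-dimensional case

This section is motivation and is not used in the proofs.

Let a compact group act freely and isometrically on an open subset of a Euclidean space. Consider the harmonic oscillator centred at a point of the quotient. In normal coordinates $\xi$, with momenta $\eta$, its Hamiltonian is

$$\tfrac12(|\xi|^2+|\eta|^2)+\tfrac16\langle R(\xi,\eta)\eta,\xi\rangle+\text{terms of order at least five}.$$

By O'Neill's formula the quartic term equals $\frac12|\mathcal N(\xi,\eta)|^2$, where $\mathcal N$ is the normal tensor of the submersion. Small orbits are nearly ellipses, which precess under this term. Each turn produces a small holonomy proportional to $\mathcal N(\xi,\eta)$. The horizontal lift therefore drifts along the fibre, and the quartic term is the kinetic energy of the drift.

If $\mathcal N$ were the momentum map of a group action on the pairs $(\xi,\eta)$, the drift would be a geodesic of the fibre. In general it is not, because the normal bundle of the fibre is curved, and this curvature exerts a force. On the Wasserstein space we will make the force negligible while keeping the drift of order one, by taking $\xi$ and $\eta$ of high frequency.

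## 3. Infinite-dimensional geometric setting

### 3.1. The Wasserstein space

A smooth path $\mu_\tau=\rho_\tau\mathrm{vol}$ in $\mathscr P_\infty$ has a unique gradient velocity $\nabla\phi$. Its covariant acceleration is $\partial_\tau\nabla\phi+\nabla\phi\cdot\nabla\nabla\phi$, see [Lo].

If $\psi$ is periodic and $I+\nabla^2\psi>0$, then $\mathrm{id}+\nabla\psi$ is a diffeomorphism and an optimal transport map, and its inverse has the same form [Br, CE]. Equation (1.1) reads

$$\partial_\tau\rho+\mathrm{div}(\rho\nabla\phi)=0,\qquad \partial_\tau\nabla\phi+\nabla\phi\cdot\nabla\nabla\phi=\nabla\vartheta,\tag{3.1}$$

where $\mathrm{id}+\nabla\vartheta$ is the optimal map from $\mu$ to $\mathrm{vol}$. That is, $\det(I+\nabla^2\vartheta)=\rho$ and $I+\nabla^2\vartheta>0$. We call a smooth solution of (3.1) an *oscillation*.

### 3.2. The group of diffeomorphisms

A path $(X_\tau)$ of diffeomorphisms is *horizontal* if $\partial_\tau X\circ X^{-1}$ is a gradient. It is then a horizontal lift of $(X_\tau)_*\mathrm{vol}$. In the polar factorization $X=(\mathrm{id}+\nabla\psi)\circ g$, we call the factor $g\in G$ the *drift*.

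Diffeomorphisms preserve exact forms. Hence, for a diffeomorphism $X$ and a vector field $F$,

$$F\text{ is a gradient}\iff P\big((\mathrm dX)^{\top}(F\circ X)\big)=0.\tag{3.2}$$

### 3.3. The normal tensor

As in [Gi, Ma], we set $\mathcal N(U,V)=P(V_i\nabla U_i)$, extended bilinearly to complex fields.

**Lemma 3.1.** *The tensor $\mathcal N$ is antisymmetric, and $\mathcal N(U,V)=P(V\cdot\nabla U)$ when $U$ is a gradient. For every integer $s\ge1$,*

$$\|\mathcal N(U,V)\|_0\le|\nabla U|_\infty\|V\|_0,\tag{3.3}$$

$$\|\mathcal N(U,V)\|_s\le C_s\big(\|U\|_{C^1}\|V\|_s+\|U\|_s\|V\|_{C^1}\big).\tag{3.4}$$

*If $U$ and $V$ are divergence free, then (3.4) also holds for $\Pi(U\cdot\nabla V)$.*

*Proof.* The field $V_i\nabla U_i+U_i\nabla V_i$ is a gradient, and the Jacobian matrix of a gradient is symmetric. This gives the first two claims, and (3.3) is immediate.

The curl of $\mathcal N(U,V)$ has components $\partial_jV_i\partial_lU_i-\partial_lV_i\partial_jU_i$. In the divergence free case, $\mathrm{div}(U\cdot\nabla V)=\partial_iU_j\partial_jV_i$. Moser's estimate applied to these products proves the rest. ∎

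For complex gradients $A=\xi+i\eta$ and $A'$, and a real field $u$, define

$$J(A)=\tfrac12\mathrm{Im}\,\mathcal N(A,\bar A)=-\mathcal N(\xi,\eta),\qquad \mathcal F(A,A',u)=\mathrm{Im}\,\mathcal N\big(A,\overline{\mathcal N(A',u)}\big).$$

Note that $J(e^{i\sigma}A)=J(A)$ for every real constant $\sigma$. If $u$ is divergence free and $Z=\mathcal N(A,u)=P(u\cdot\nabla A)$, then

$$\langle\mathcal F(A,A,u),u\rangle=\mathrm{Im}\int\bar Z\cdot(u\cdot\nabla A)=\mathrm{Im}\int|Z|^2=0.\tag{3.5}$$

## 4. Precession of small oscillations

### 4.1. The precession equation

**Definition 4.1.** The *precession equation*, for a complex gradient $A$, is

$$\partial_tA+\Pi(u\cdot\nabla A)=0,\qquad u=J(A).\tag{4.1}$$

For divergence free $u$ we have $\langle u,J(A)\rangle=\langle\xi,u\cdot\nabla\eta\rangle=-\langle\eta,u\cdot\nabla\xi\rangle$. Thus (4.1) is Hamilton's system for $\frac12\|\mathcal N(\xi,\eta)\|_0^2$. By the curvature formula of [Ot, Lo], this Hamiltonian is $\frac16\langle \bar R(\xi,\eta)\eta,\xi\rangle$.

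**Proposition 4.2.** *A smooth solution of (4.1) satisfies*

$$\partial_tu+P(u\cdot\nabla u)=\mathcal F(A,A,u),\qquad \partial_tA+\Pi(u\cdot\nabla A)=0.\tag{4.2}$$

*Proof.* Let $Z=\partial_tA+u\cdot\nabla A=\mathcal N(A,u)$. Modulo exact forms, $u^\flat$ equals $\frac12\mathrm{Im}(\bar A_i\,\mathrm dA_i)$. The operator $\partial_t+\mathcal L_u$ preserves exact forms. So, modulo exact forms,

$$(\partial_tu+u\cdot\nabla u)^\flat\equiv(\partial_t+\mathcal L_u)u^\flat\equiv\tfrac12\mathrm{Im}(\bar Z_i\,\mathrm dA_i+\bar A_i\,\mathrm dZ_i)\equiv\mathrm{Im}(\bar Z_i\,\mathrm dA_i).$$

Applying $P$ gives the result. ∎

The term $\mathcal F$ is the force mentioned in Section 2. Euler solutions are the solutions of (4.2) with $A=0$.

### 4.2. Small oscillations

**Theorem 4.3.** *Let $A$ be a smooth solution of (4.1) on $[0,T]$. For all small $\varepsilon>0$ there is an oscillation on $[0,T/\varepsilon^2]$ with the following properties.*

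1. *The fields $\rho-1$ and $\nabla\phi$ are $O(\varepsilon)$ in every $C^r(\mathbb T)$, uniformly in time.*
2. *It has a horizontal lift whose drift at time $t/\varepsilon^2$ is $g^\varepsilon_t$, where $g^\varepsilon$ is the flow of a divergence free field $u^\varepsilon$. The lift is within $O(\varepsilon)$ of its drift, uniformly.*
3. *As $\varepsilon\to0$, $u^\varepsilon\to J(A)$ in $C([0,T];C^r)$ for every $r$.*

*Proof.* **A perturbed equation.** For a complex gradient $A^\varepsilon$, set

$$\xi+i\eta=e^{-it/\varepsilon^2}A^\varepsilon,\qquad L=\mathcal N(\xi,\cdot),\qquad w=(I+\varepsilon L)^{-1}J(A^\varepsilon),\qquad u^\varepsilon=(I+\varepsilon L)^{-1}w.$$

The fields $w$ and $u^\varepsilon$ are divergence free. Consider

$$\partial_tA^\varepsilon+\Pi(u^\varepsilon\cdot\nabla A^\varepsilon)=-i\varepsilon e^{it/\varepsilon^2}\Pi(u^\varepsilon\cdot\nabla w),\qquad A^\varepsilon(0)=A(0).\tag{4.3}$$

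Fix an integer $s_0>m/2+3$ and a ball of $H^{s_0}$ containing the unit neighbourhood of the trajectory of $A$. For small $\varepsilon$, (3.4) shows that $w$ and $u^\varepsilon$ are well defined on this ball and equal $J(A^\varepsilon)+O(\varepsilon)$ in $H^{s_0}$.

For higher norms, differentiate the identity $(I+\varepsilon L)v=f$ a total of $s>s_0$ times and invert $I+\varepsilon L$ on $L^2$. The term with all derivatives on $\xi$ is bounded by (3.3) and antisymmetry. The other terms are bounded by the Sobolev product rule. This gives

$$\|v\|_s\le C_s\big(\|f\|_s+\|\xi\|_s\|v\|_{s-1}\big).$$

The projection $\Pi$ disappears when (4.3) is paired with the gradient $A^\varepsilon$. Lemma 3.1 and the commutator estimate therefore yield

$$\tfrac{\mathrm d}{\mathrm dt}\|A^\varepsilon\|_s\le C_s\big(\|A^\varepsilon\|_{\max(s_0,s-1)}\big)\,\|A^\varepsilon\|_s\qquad(s\ge s_0).$$

Galerkin approximation gives a smooth solution. It continues as long as it stays in the ball, with bounds in every $H^s$ that are uniform in $\varepsilon$. The case $\varepsilon=0$ of this argument shows that (4.1) has local smooth solutions for all smooth data, and that they continue while their $H^{s_0}$ norm is bounded.

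The difference $\delta=A^\varepsilon-A$ satisfies

$$\partial_t\delta+\Pi(u^\varepsilon\cdot\nabla\delta)=-\Pi\big((u^\varepsilon-J(A))\cdot\nabla A\big)+O(\varepsilon)\quad\text{in }H^{s_0}.$$

Hence $\frac{\mathrm d}{\mathrm dt}\|\delta\|_{s_0}\le C(\|\delta\|_{s_0}+\varepsilon)$. So $A^\varepsilon$ exists on $[0,T]$, and it converges to $A$ in every $H^s$ by interpolation. This proves (3).

**Reconstruction of the oscillation.** Let $g^\varepsilon$ be the flow of $u^\varepsilon$, and put

$$D_t=\partial_t+u^\varepsilon\cdot\nabla,\qquad \Xi=\mathrm{id}+\varepsilon\xi,\qquad X=\Xi\circ g^\varepsilon,\qquad V=\varepsilon^{-1}\eta+w.$$

The real and imaginary parts of (4.3) are

$$\Pi D_t\xi=\varepsilon^{-2}\eta,\qquad \Pi D_tV=-\varepsilon^{-3}\xi.\tag{4.4}$$

Also $P(u^\varepsilon+\varepsilon D_t\xi)=(I+\varepsilon L)u^\varepsilon=w$. Together with (4.4), this gives

$$\partial_tX=(u^\varepsilon+\varepsilon D_t\xi)\circ g^\varepsilon=V\circ g^\varepsilon.$$

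By (3.2), a field $R\circ\Xi^{-1}$ is a gradient exactly when $PR+\varepsilon LR=0$. For $R=V$ this condition is $(I+\varepsilon L)w=-\mathcal N(\xi,\eta)$, which holds. Thus $X$ is horizontal.

The acceleration field $(D_tV)\circ\Xi^{-1}$ of a horizontal path is a gradient. So is $\xi\circ\Xi^{-1}=-\varepsilon^{-1}\nabla\vartheta$, where $\Xi^{-1}=\mathrm{id}+\nabla\vartheta$ is the optimal map from $X_*\mathrm{vol}$ to $\mathrm{vol}$. Hence $R=D_tV+\varepsilon^{-3}\xi$ satisfies $PR+\varepsilon LR=0$. By (4.4), $\Pi R=0$, so $(I+\varepsilon L)R=0$ and $R=0$.

In the time $\tau=t/\varepsilon^2$ we obtain

$$\partial_\tau^2X=-\varepsilon\,\xi\circ g^\varepsilon=\nabla\vartheta\circ X,$$

which is (3.1). Finally, $\rho\,\mathrm{vol}=\Xi_*\mathrm{vol}$ and $\nabla\phi=(\varepsilon\eta+\varepsilon^2w)\circ\Xi^{-1}$. This proves (1) and (2). ∎

## 5. Oscillating solutions

From now on $k$ is a large integer, and

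$$h=1/k,\qquad \Lambda=\sqrt k\,(\log k)^{1/4}.$$

A family of smooth fields indexed by $k$ is *moderate* if each of its Sobolev norms is bounded by a power of $k$, uniformly in time. It is *negligible* if there is $c>0$ such that each Sobolev norm is $O(e^{-c\Lambda})$, uniformly in time. The product of a moderate family and a negligible family is negligible.

The choice of $\Lambda$ meets two needs. Section 5.1 requires $\Lambda\gg\sqrt k$, and Section 5.3 requires $h\Lambda^2\ll\log k$.

### 5.1. Stability

**Proposition 5.1.** *Let $(v,B)$ be a moderate family on $[0,T]$, with $v$ real and divergence free and $B$ a complex gradient. Suppose that it solves (4.2) up to negligible errors and that*

$$|\nabla v|_\infty+|\nabla B|_\infty+|\nabla v|_\infty|\nabla B|_\infty+|\nabla\mathcal N(B,v)|_\infty\le C\sqrt k.\tag{5.1}$$

*Let $(u,A)$ be smooth solutions of (4.2) of the same type, defined on intervals $[0,T_k)\subset[0,T]$. If $(u-v,A-B)$ is negligible at time $0$, then it is negligible on $[0,T_k)$.*

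*Proof.* Write $\delta=(\delta u,\delta A)=(u-v,A-B)$. Up to negligible terms,

$$\begin{aligned}
\partial_t\delta u+P(u\cdot\nabla\delta u)&=-P(\delta u\cdot\nabla v)+\mathcal F(B,B,\delta u)+\mathcal F(\delta A,B,v)+\mathcal F(B,\delta A,v)+\mathcal R,\\
\partial_t\delta A+\Pi(u\cdot\nabla\delta A)&=-\Pi(\delta u\cdot\nabla B).
\end{aligned}$$

Here $\mathcal R$ collects the terms of $\mathcal F$ that are at least quadratic in $\delta$.

Fix an integer $s>m/2+3$. For $j\le s$ let $e_j=\big(\sum_{|\nu|=j}\|\partial^\nu\delta\|_0^2\big)^{1/2}$. Apply $\partial^\nu$ with $|\nu|=j$ and pair with $\partial^\nu\delta$. The resulting terms are of four kinds.

- The term $u\cdot\nabla\partial^\nu\delta$ contributes zero. So does $\mathcal F(B,B,\partial^\nu\delta u)$, by (3.5).
- The remaining linear terms with $j$ derivatives on $\delta$ have $L^2$ norm at most $C\sqrt k\,e_j$. This follows from (5.1) and (3.3), used in either argument of $\mathcal N$. For example,
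$$\|\mathcal F(\partial^\nu\delta A,B,v)\|_0\le|\nabla\mathcal N(B,v)|_\infty e_j,\qquad \|\mathcal F(B,\partial^\nu\delta A,v)\|_0\le|\nabla B|_\infty|\nabla v|_\infty e_j.$$
- The other linear terms have fewer than $j$ derivatives on $\delta$, and moderate coefficients. By (3.3) they are bounded by $k^p\sum_{i<j}e_i$, for some $p=p(s)$.
- While $\|\delta\|_s\le1$, the term $\partial^\nu\mathcal R$ and the commutators $[\partial^\nu,\delta u\cdot\nabla]\delta$ are bounded by $k^p\|\delta\|_s^2$, by (3.4) and Moser's estimates.

Set $E=\sum_{j\le s}k^{-pj}e_j$. For some $p'=p'(s)$, as long as $E\le k^{-p'}$,

$$E'\le C_s\sqrt k\,E+k^{p'}E^2+O(e^{-c\Lambda})\le(C_s\sqrt k+1)E+O(e^{-c\Lambda}).$$

Since $\sqrt k=o(\Lambda)$, Grönwall's lemma gives $E=O(e^{-c\Lambda/2})$, and the condition $E\le k^{-p'}$ persists for large $k$. Hence $\|\delta\|_s=O(e^{-c\Lambda/3})$, with $c$ independent of $s$. ∎

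### 5.2. Profile equations

We need two kinds of oscillating solutions: waves for the precession equation (case W) and corrugations for the Euler equations (case E). Both involve a slow velocity $v$, a circle valued function $S$ and a force $f$, with

$$\mathrm{div}\,v=0,\qquad D_tS=0,\qquad \partial_tv+P(v\cdot\nabla v)=Pf,\tag{5.2}$$

where now $D_t=\partial_t+v\cdot\nabla$. Let $(\Gamma Y)_j=(\partial_jv_i)Y_i$, and set

$$\nabla_h=\nabla S+h\,\iota\,\nabla.$$

In case W, profiles are complex functions of $x$, and $\iota=-i$. In case E, profiles are real functions of $(x,\theta)\in\mathbb T\times\mathbb R/2\pi\mathbb Z$ with zero mean in $\theta$, and $\iota=\partial_\theta^{-1}$. We write $[\cdot]$ for the mean in $\theta$. In the two cases respectively,

$$\nabla(e^{ikS}b)=ik\,e^{ikS}\nabla_hb,\qquad \nabla\big(q(x,kS)\big)=k\,(\partial_\theta\nabla_hq)(x,kS).$$

Since $D_tS=0$, we have in both cases

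$$D_t\nabla_h=\nabla_hD_t-\Gamma\nabla_h.\tag{5.3}$$

**Case W.** The unknowns are two scalars $b$ and $\beta$. With $\alpha=\nabla_hb$ and $z=\nabla_h\beta-\Gamma\alpha$, the equations are

$$D_tb=\beta,\qquad \nabla_h\cdot z=0,\qquad f=h\,\mathrm{Im}\,\partial_i(\bar z_i\alpha).\tag{5.4}$$

**Case E.** The unknowns are a vector $Y$ and a scalar $q$. With $U=Y-\nabla_hq$ and $Q=U\cdot\nabla U-(\iota\,\mathrm{div}\,U)\,\partial_\theta U$, the equations are

$$D_tY=\Gamma(U-Y)-\Gamma^\top U-\sqrt h\,(Q-[Q]),\qquad\nabla_h\cdot U=0,\qquad f=-h\,\partial_i[U_iU].\tag{5.5}$$

We write $y$ for the evolving profile, which is $b$ in case W and $Y$ in case E.

### 5.3. Existence of profiles

**Proposition 5.2.** *Let $u$ be an Euler solution on $[0,T]$ with analytic initial value $u_0$, and let $S_0$ be a phase. Let $v_0$ and $y_0$ be polynomials in $\sqrt h$ with analytic coefficients, such that $\mathrm{div}\,v_0=0$ and $v_0=u_0$ at $h=0$.*

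*For large $k$ there are smooth $v$, $S$ and profiles on $[0,T]$, with initial values $v_0,S_0,y_0$, such that:*

1. *All their derivatives in $(x,\theta)$ are bounded uniformly in $t$ and $k$.*
2. *The equations $\mathrm{div}\,v=0$, $D_tS=0$ and, in case W, $D_tb=\beta$ hold exactly. The other equations in (5.2) and in (5.4) or (5.5) hold up to negligible errors.*
3. *As $k\to\infty$, $v\to u$ in $C([0,T];C^r)$ for every $r$.*

*Proof.* **A truncated system.** Fix an integer $s>m/2+3$. We work in the Lagrangian coordinates of $v$, using the operator $\mathcal W_X$ of Lemma A.1. The state is

$$\mathbf Z=(X-\mathrm{id},\,\mathfrak m,\,y,\,n_0)\in H^{s+1}\times H^{s+1}\times H^s\times H^s,$$

with initial value $(0,v_0,y_0,\nabla S_0)$. Put

$$V=\mathcal W_X^{-1}\mathfrak m,\qquad M=(\mathrm dX)^{-\top},\qquad n=Mn_0,\qquad \Gamma=M(\mathrm dV)^\top.$$

In these coordinates $\nabla S$ becomes $n$, the Eulerian gradient becomes $M\nabla$, and $D_t$ becomes $\partial_t$.

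Let $\chi$ be the projection onto Fourier modes of modulus at most $\Lambda$, in all the variables of the profile. In the formulas of Section 5.2, replace $\nabla$ by $M\nabla\chi$, $\partial_\theta$ by $\partial_\theta\chi$, and $\nabla_h$ by

$$\tilde\nabla_h=n+h\,\iota\,M\nabla\chi.$$

Determine $\beta$ or $q$ from $\tilde\nabla_h\cdot z=0$ or $\tilde\nabla_h\cdot U=0$. Let $F_k$ be the resulting right-hand side of the equation for $y$, and let $f_k$ be $\chi$ applied to the resulting force. The truncated system is

$$\dot X=V,\qquad\dot{\mathfrak m}=P\big((\mathrm dX)^\top f_k\big),\qquad\dot y=F_k,\qquad\dot n_0=0.\tag{5.6}$$

Setting $h=0$ gives a limit system, in which the force vanishes and the equation for $y$ is linear. By Lemma A.1 it has a solution on $[0,T]$, with $X$ the flow of $u$ and $\mathfrak m=u_0$.

**Bounds on the vector field.** Regard $b$ as a pair of real functions, and complexify the state space. Along the limit trajectory, $\mathcal W_X$, $\mathrm dX$ and $n\cdot n$ are invertible. By compactness, their inverses are holomorphic and bounded on a complex neighbourhood $\mathcal U$ of fixed radius of this trajectory.

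On $\mathcal U$, the operator $\tilde\nabla_h-n$ has norm $O(h\Lambda)=o(1)$ on $H^s$. So $\tilde\nabla_h\cdot\tilde\nabla_h$ is inverted by a Neumann series. Consequently $\alpha,\beta,z$, or $q,U$, are holomorphic functions of the state, bounded in $H^s$ uniformly in $k$.

A truncated first derivative of $U$ is $O(\Lambda)$ in $H^s$ and $O(1)$ in $L^\infty$. Moser's estimate then gives the first of the bounds

$$\|\sqrt h\,Q\|_s\le C\sqrt h\,\Lambda,\qquad \|f_k\|_{s+1}\le Ch\Lambda^2.$$

The second holds because each of the two truncations in $f_k$ costs a factor $\Lambda$. Moreover $P((\mathrm dX)^\top f_k)=Pf_k+\mathcal N(X-\mathrm{id},f_k)$, which is controlled in $H^{s+1}$ by (3.4).

The vector field of (5.6) is therefore holomorphic and bounded by $Ch\Lambda^2=C\sqrt{\log k}$ on $\mathcal U$. By Cauchy's estimate, its Lipschitz constant on the neighbourhood $\mathcal U'$ of half the radius is $O(\sqrt{\log k})$.

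**Complex translations.** Both systems commute with translations of the label and of $\theta$. The initial data are analytic, so their translates by $\zeta$ extend holomorphically to small complex $\zeta$. For some $\sigma>0$ and all $|\zeta|<2\sigma$, the limit system thus has a solution $\mathbf Z^\infty_\zeta$ on $[0,T]$. It is holomorphic in $\zeta$ and stays in $\mathcal U'$, at a positive distance from the boundary.

For real $\zeta$ this solution is a translate of $\mathbf Z_0^\infty$. By analytic continuation, derivatives in $\zeta$ coincide with spatial derivatives. Cauchy's estimate then shows that $\mathbf Z^\infty_\zeta$, and the associated $V$, $M$, $\Gamma$ and $(n\cdot n)^{-1}$, are bounded in every Sobolev space for $|\zeta|\le\sigma$.

At these states, the bounds above hold with $s+1$ in place of $s$. This gives $\|\sqrt hQ\|_s=O(\sqrt h)$ and $\|f_k\|_{s+1}=O(h\Lambda)$. Since also $\tilde\nabla_h-n=O(h\Lambda)$, the truncated and limit vector fields differ there by $O(h^{1/4})$. The initial data differ by $O(\sqrt h)$.

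By Grönwall's lemma, for large $k$ the system (5.6) has a solution $\mathbf Z_\zeta^k$ on $[0,T]$, holomorphic in $|\zeta|<\sigma$, with

$$\|\mathbf Z^k_\zeta-\mathbf Z^\infty_\zeta\|\le Ch^{1/4}e^{CT\sqrt{\log k}}\longrightarrow0.\tag{5.7}$$

**Removing the truncation.** Let $R_\zeta$ be any of $X-\mathrm{id},V,M,n,\Gamma,y,\alpha,\beta,z,q,U$, evaluated at $\mathbf Z^k_\zeta$. It is holomorphic in $\zeta$ and bounded in $H^s$, uniformly in $t$ and $k$. Its Fourier coefficients satisfy $\hat R_\zeta(\ell)=e^{i\ell\cdot\zeta}\hat R_0(\ell)$ for real $\zeta$, hence for complex $\zeta$. Taking $\zeta=-i\sigma\ell/(2|\ell|)$ gives

$$|\hat R_0(\ell)|\le Ce^{-\sigma|\ell|/2}.$$

Products and derivatives of these functions have the same decay, at a slightly smaller rate. They are therefore bounded in every $C^r$, and $I-\chi$ maps them to negligible families. Deleting every $\chi$ from the equations thus creates only negligible errors.

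Take $\zeta=0$. Set $v=V\circ X^{-1}$ and $S=S_0\circ X^{-1}$, and compose the profiles with $X^{-1}$. By (5.7) and Lemma A.1, $X$ is a volume preserving diffeomorphism, and the derivatives of $X$ and $X^{-1}$ are uniformly bounded. Lemma A.1 now gives (5.2), so (1) and (2) hold. Point (3) follows from (5.7) by interpolation. ∎

## 6. Euler flows as holonomy

### 6.1. Clebsch solutions

An Euler solution is a *Clebsch solution* if $u_0=P(N\nabla S_0)$, where $N>0$ is analytic and $S_0$ is a phase.

**Theorem 6.1.** *Let $u$ be a Clebsch solution on $[0,T]$. For large $k$, the precession equation has smooth solutions $A^k$ on $[0,T]$ such that $J(A^k)\to u$ in $C([0,T];C^r)$ for every $r$.*

*Proof.* Set

$$b_0=\frac{\sqrt{2N}}{|\nabla S_0|},\qquad\alpha_0=b_0\nabla S_0-ih\nabla b_0,\qquad A_0^k=\sqrt h\,e^{ikS_0}\alpha_0.$$

The field $A_0^k=-ih^{3/2}\nabla(e^{ikS_0}b_0)$ is a gradient. Moreover

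$$v_0:=J(A_0^k)=\tfrac12P\big(|\alpha_0|^2\nabla S_0+h\,\mathrm{Im}(\bar\alpha_{0,i}\nabla\alpha_{0,i})\big)$$

is a polynomial in $h$ with analytic coefficients, equal to $u_0$ at $h=0$.

Apply Proposition 5.2 in case W, and define the gradient $B=\sqrt h\,e^{ikS}\alpha$. By (5.3), $D_t\alpha=z$. Hence

$$Z:=D_tB=\sqrt h\,e^{ikS}z,$$

and $\mathrm{div}\,Z=i\sqrt k\,e^{ikS}\nabla_h\cdot z$ is negligible.

Write $\approx$ for equality up to negligible terms. Then

$$\partial_tB+\Pi(v\cdot\nabla B)=\Pi Z\approx0,\qquad\mathcal N(B,v)=PZ\approx Z.$$

The phases cancel in the product $\bar Z_iB$. Using again that $\mathrm{div}\,Z\approx0$, we get

$$\mathcal F(B,B,v)\approx P\,\mathrm{Im}(\bar Z\cdot\nabla B)\approx P\,\mathrm{Im}\,\partial_i(\bar Z_iB)=Pf.$$

So $(v,B)$ solves (4.2) up to negligible errors. It satisfies (5.1), because $|\nabla v|_\infty=O(1)$ and $|\nabla B|_\infty+|\nabla Z|_\infty=O(\sqrt k)$.

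Let $A^k$ be a maximal smooth solution of (4.1) starting from $A_0^k$. By Proposition 4.2, the pair $(J(A^k),A^k)$ solves (4.2), with the same initial value as $(v,B)$. By Proposition 5.1 the difference is negligible. Hence $A^k$ continues to $[0,T]$, and $J(A^k)\approx v\to u$. ∎

### 6.2. Density of Clebsch solutions

**Proposition 6.2.** *Let $u$ be an Euler solution on $[0,T]$ with analytic initial value, and let $\Theta$ be a phase. Let $Y_0(x,\theta)$ be a polynomial in $\sqrt h$ with analytic coefficients and zero mean in $\theta$. For large $k$, the Euler solution $u^k$ with initial value*

$$u_0+\sqrt h\,P\big(Y_0(x,k\Theta(x))\big)$$

*exists on $[0,T]$. Moreover $u^k\to u$ in $C([0,T];C^\gamma)$ for every $\gamma\in(0,1/2)$.*

*Proof.* Apply Proposition 5.2 in case E, with $v_0=u_0$ and $S_0=\Theta$. Set $\tilde u=v+\sqrt h\,U(t,x,kS)$. Below, all profiles are evaluated at $\theta=kS$.

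Since $\nabla_h\cdot U\approx0$, we have $\mathrm{div}\,\tilde u\approx0$ and $k\,U\cdot\nabla S\approx-\iota\,\mathrm{div}\,U$. Therefore

$$\partial_t\tilde u+\tilde u\cdot\nabla\tilde u\approx D_tv+\sqrt h\,(D_tU+\Gamma^\top U)+hQ.$$

By (5.3) and (5.5),

$$D_tU+\Gamma^\top U\approx-\sqrt h\,(Q-[Q])-\nabla_hD_tq.$$

Integration by parts in $\theta$ gives $h[Q]=h\,\partial_i[U_iU]=-f$. For any profile $q'$, the field $\nabla_hq'$ evaluated at $\theta=kS$ is the gradient of $h\,(\iota q')(x,kS)$. It follows that

$$P(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)\approx P(D_tv-f)\approx0,$$

and that $P\tilde u(0)$ is exactly the prescribed initial value.

Thus $(P\tilde u,0)$ solves (4.2) up to negligible errors. It satisfies (5.1), since $P\tilde u\approx\tilde u$ and $|\nabla\tilde u|_\infty=O(\sqrt k)$. By Proposition 5.1, $u^k$ continues to $[0,T]$ and $u^k\approx\tilde u$. Finally, $\|\tilde u-v\|_{C^\gamma}=O(k^{\gamma-1/2})$ and $v\to u$. ∎

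**Theorem 6.3.** *Every Euler solution on $[0,T]$ is a limit of Clebsch solutions in $C([0,T];C^\gamma)$, for every $\gamma\in(0,1/2)$.*

*Proof.* By Fourier truncation and continuous dependence, we may assume that $u_0$ is analytic.

**Merging two pairs.** Suppose that

$$u_0=P(N\nabla S+a\nabla\Theta+R),$$

where all the terms are analytic and $S,\Theta$ are phases. Set

$$N'=N+2\sqrt h\,a\cos k\Theta,\qquad S'=S+\sqrt h\,\sin k\Theta.$$

Expand $N'\nabla S'$, using $2\cos^2\theta=1+\cos2\theta$ and $P(F_1\nabla F_2)=-P(F_2\nabla F_1)$. This gives

$$P(N'\nabla S'+R)=u_0+\sqrt h\,P\big(Y_0(x,k\Theta)\big),$$

where

$$Y_0=2a\cos\theta\,\nabla S-\sin\theta\,\nabla N-\tfrac{\sqrt h}{2}\sin2\theta\,\nabla a.$$

By Proposition 6.2, for large $k$ the solution with initial value $P(N'\nabla S'+R)$ exists on $[0,T]$ and is as close to $u$ as we wish. Its initial value is again analytic, so the operation can be repeated.

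**Reduction to one pair.** Choose a constant $K>|u_0^1|_\infty+1$, and write

$$u_0=u_0^1\,\nabla x_1+(u_0^2+K)\nabla x_2+\sum_{j\ge3}u_0^j\,\nabla x_j-K\nabla x_2.$$

Start from $(N,S)=(u_0^1,x_1)$. Merge the next $m-1$ terms one after another, with $\Theta=x_2,\dots,x_m$. These steps preserve the identity $\partial_1S=1$, and they change $N$ by less than $1$ in total if the frequencies are large. We reach the initial value

$$P(N\nabla S-K\nabla x_2)=P\big((N+K)\nabla S-K\nabla\Theta\big),\qquad\Theta=S+x_2,$$

with $N+K>0$.

Since $\partial_1S=1$, the map $\Theta$ is a phase, and $\nabla S$ and $\nabla\Theta$ are linearly independent at every point. Merge once more. The final amplitude $N+K-2K\sqrt h\cos k\Theta$ is positive for large $k$. The final function $S'$ is a phase, because

$$\nabla S'=\nabla S+\sqrt k\cos(k\Theta)\,\nabla\Theta$$

never vanishes. ∎

**Remark.** In dimension three the exponent $1/2$ in Theorem 6.3 cannot be exceeded. Clebsch solutions have zero helicity, and helicity is continuous on $C^\gamma\subset H^{1/2}$ when $\gamma>1/2$.

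### 6.3. The main theorem

**Theorem 6.4.** *Let $u$ be an Euler solution on $[0,T]\times\mathbb T^m$, $m\ge2$, with flow $(g_t)$. Let $\delta>0$ and $\gamma\in(0,1/2)$. For every sufficiently small $\varepsilon>0$, the system (3.1) has a smooth solution $(\rho,\nabla\phi)$ on $[0,T/\varepsilon^2]$ with the following properties.*

1. *The fields $\rho-1$ and $\nabla\phi$ are $O(\varepsilon)$ in every $C^r(\mathbb T)$, uniformly in time, with constants depending on $u,\delta,\gamma,r$.*
2. *The drift of a horizontal lift, in the time $t=\varepsilon^2\tau$, is the flow of a field $u^\varepsilon$ satisfying*
$$\sup_{t\le T}\|u^\varepsilon(t)-u(t)\|_{C^\gamma}\le\delta.$$
3. *The flow $\Phi$ of the gradient field $\nabla\phi$ satisfies*
$$\sup_{t\le T}\ \sup_{x\in\mathbb T}\ \mathrm{dist}\big(\Phi_{t/\varepsilon^2}(x),g_t(x)\big)\le\delta.$$

*Proof.* Let $\delta'\in(0,\delta]$. All distances between velocities are taken in $C([0,T];C^\gamma)$.

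By Theorem 6.3, there is a Clebsch solution within $\delta'/3$ of $u$. By Theorem 6.1, there is a smooth solution $A$ of (4.1) on $[0,T]$ with $J(A)$ within $\delta'/3$ of that Clebsch solution. Fix $A$ and apply Theorem 4.3. For small $\varepsilon$ we obtain (1), and $u^\varepsilon$ is within $\delta'$ of $u$, which gives (2).

Let $g^\varepsilon$ be the flow of $u^\varepsilon$. Grönwall's lemma gives

$$\mathrm{dist}(g_t^\varepsilon,g_t)\le\delta'\,T\exp\big(T\sup_t|\nabla u|_\infty\big).$$

If $X$ is the horizontal lift of Theorem 4.3, then $\Phi_\tau=X_\tau\circ X_0^{-1}$. The maps $g_t^\varepsilon$ are Lipschitz uniformly in $\varepsilon$, and $X_0=\mathrm{id}+O(\varepsilon)$. Hence $\Phi_{t/\varepsilon^2}$ is within $O(\varepsilon)$ of $g_t^\varepsilon$. Choosing first $\delta'$ and then $\varepsilon$ small proves (3). ∎

**Remark.** In dimension two, smooth Euler solutions are global. The theorem then applies to every smooth divergence free initial velocity and every $T$.

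**Remark.** Kelvin's theorem holds for each oscillation: the circulation of $\nabla\phi$ along every closed curve is zero. The circulation of the limit fluid is stored in the area swept by the particles during their fast motion, which is what the normal tensor $\mathcal N(\xi,\eta)$ measures.

## Appendix A. Lagrangian form of the Euler equations

The following is a version of the formulation of Ebin and Marsden [EM], based on Weber's formula. Let $s>m/2+1$ be an integer. For $X\in\mathrm{id}+H^{s+1}$, define

$$\mathcal W_XV=P\big((\mathrm dX)^\top V\big)+\nabla\Delta^{-1}\big(\mathrm{cof}(\mathrm dX):\mathrm dV\big).$$

The function $\mathrm{cof}(\mathrm dX):\mathrm dV$ is the derivative of $\det\mathrm dX$ in the direction $V$, so it has zero mean.

**Lemma A.1.**

1. *The operator $\mathcal W_X$ is bounded on $H^{s+1}$ and depends polynomially on $X$. It is invertible when $X$ is a smooth volume preserving diffeomorphism.*
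2. *Let $X$ be a smooth path of diffeomorphisms with $X_0=\mathrm{id}$, let $v=\dot X\circ X^{-1}$, and let $\mathfrak m=\mathcal W_X\dot X$. Then $\mathfrak m(0)=v(0)$, and $\Pi\mathfrak m=0$ if and only if $\mathrm{div}\,v=0$. In that case, for any field $f$,*
$$\dot{\mathfrak m}=P\big((\mathrm dX)^\top f\big)\iff\partial_tv+P(v\cdot\nabla v)=P(f\circ X^{-1}).$$

*Proof.* (1) We have $P((\mathrm dX)^\top V)=PV+\mathcal N(X-\mathrm{id},V)$. Boundedness follows from (3.4) and the algebra property of $H^s$.

Let $X$ be smooth and volume preserving, and write $V=v\circ X$. By (3.2), the equation $\mathcal W_XV=F$ is equivalent to

$$Pv=P\big(((\mathrm dX)^{-\top}F)\circ X^{-1}\big),\qquad\mathrm{div}\,v=(\mathrm{div}\,F)\circ X^{-1}.$$

For $F\in H^{s+1}$ these two equations have a unique solution $v\in H^{s+1}$.

(2) The first two claims follow from $\mathcal W_{\mathrm{id}}=I$ and $\mathrm{div}\,\mathfrak m=\partial_t\det\mathrm dX$. If $\mathrm{div}\,v=0$, then $\dot{\mathfrak m}=P((\mathrm dX)^\top\ddot X)$, because $(\mathrm d\dot X)^\top\dot X=\frac12\nabla|\dot X|^2$. By (3.2), the equation $\dot{\mathfrak m}=P((\mathrm dX)^\top f)$ says exactly that $\partial_tv+v\cdot\nabla v-f\circ X^{-1}$ is a gradient. ∎
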